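\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Cl}{\mathcal C}

\begin{document}

\title[Flocking beyond the coalescence diameter]{Flocking of the Cucker-Smale and Motsch-Tadmor models on weighted digraphs beyond the coalescence diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cucker-Smale and Motsch-Tadmor models on a weighted digraph with a unique closed class. For $\psi(r)=(1+r^2)^{-\beta/2}$, Cotil proved unconditional flocking when $\beta<1/D$, where $D$ is the coalescence diameter. We replace $D$ by two integers $\kappa_3\le\kappa_2\le D$ which depend on how the cycles sit in the graph. Both models flock unconditionally for $\beta\le1/\kappa_2$, and the Cucker-Smale model does so for $\beta<1/\kappa_3$. Its critical exponent is therefore exactly $1$, in every dimension, whenever the graph has no three disjoint cycles. Under hierarchical leadership we obtain an integral flocking condition whose constant is asymptotically optimal in the height. We also determine exactly when the Motsch-Tadmor model flocks for all initial data and all communication functions.
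\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the alignment models of Cucker and Smale \cite{CS} and of Motsch and Tadmor \cite{MT}, each agent steers towards the velocities of the agents it observes, with a strength that decreases with distance. A basic question is how fast this strength may decrease if the group is to stay together. We consider it when observation is described by a directed graph.

\medskip
\textbf{Model and Notations:} The positions and velocities $x_i,v_i\in\mathbb R^d$ of $N\ge2$ agents solve
\begin{equation}\label{eq:model}
\dot x_i=v_i,\qquad \dot v_i=\alpha\sum_{j\ne i}Q_t(i,j)(v_j-v_i),
\end{equation}
where $\alpha>0$ and, for $i\neq j$, the rates have one of the forms
\begin{align}
Q_t(i,j)&=A_{ij}\psi(|x_i-x_j|),\tag{CS}\label{CS}\\
Q_t(i,j)&=\frac{A_{ij}\psi(|x_i-x_j|)}{a_i+\sum_{l}A_{il}\psi(|x_i-x_l|)}.\tag{MT}\label{MT}
\end{align}
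The matrix $A$ is nonnegative with zero diagonal. The numbers $a_i$ are nonnegative, and $a_i>0$ if row $i$ of $A$ vanishes. Throughout, $\psi:\mathbb R_+\to(0,1]$ is nonincreasing and locally Lipschitz. The standard choice is
\begin{equation}\label{eq:power}
\psi(r)=(1+r^2)^{-\beta/2},\qquad\beta\ge0.
\end{equation}
The interaction graph $\G$ has an edge $i\to j$ when $A_{ij}>0$. We write $X(t)$ and $V(t)$ for the diameters of the positions and of the velocities. A solution \emph{flocks} if $X$ is bounded and $V(t)\to0$. Flocking is \emph{unconditional} if every solution flocks. The \emph{critical exponent} is the supremum of the $\beta$ for which this happens with \eqref{eq:power}.

\medskip
For Model \eqref{CS}, the critical exponent is $1$ on the complete graph \cite{CS,HL}. It keeps this value under hierarchical leadership \cite{Shen}, where $\int^\infty\psi=\infty$ is enough \cite{PR}, for reversible or scrambling matrices \cite{Cotil}, and under group-hierarchical multi-leadership \cite{ZXZ}. In dimension one, Ha, Li and Zhang \cite{HLZ} showed that it is $1$ on every graph with a unique closed class.

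For such a general graph in dimension $d\ge2$, Dong and Qiu \cite{DQ} obtained the range $\beta<1/h$, where $h$ is the least height of a spanning tree. This height also governs the conditions for delayed and singular variants \cite{DHK,CCP,JKLS}. Cotil \cite{Cotil} represented the velocities by a Markov jump process and improved the range, for both models, to $\beta<1/D$, where $D\le h$ is the coalescence diameter. This is the work closest to ours, and it gives the best general range we know of. It also contains a quantitative condition under hierarchical leadership, and shows that Model \eqref{MT} then flocks for every $\psi$ if $a_i=0$ for all followers.

We improve these three results of \cite{Cotil}. The following statement summarises what we obtain. The integers $1\le\kappa_3\le\kappa_2\le D$ are given in Definition~\ref{def:kappa}.

\begin{thm}\label{thm:intro}
Assume that $\G$ has a unique closed class.
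\begin{enumerate}
\item For \eqref{eq:power}, flocking is unconditional in both models if $\beta\le1/\kappa_2$, and in Model \eqref{CS} if $\beta<1/\kappa_3$. If $\G$ has no three disjoint cycles, the critical exponent of Model \eqref{CS} is $1$.
\item Under hierarchical leadership with height $H$, Model \eqref{CS} flocks if
\[
V(0)<\frac{\alpha A_*}{H}\int_{X(0)}^\infty\psi(r)\,dr,\qquad A_*=\min_{i>1}\sum_jA_{ij}.
\]
For $d\ge2$ and $H\ge3$, no number larger than $1/(H-1)$ can replace $1/H$.
\item Add to $\G$ a loop at each $i$ with $a_i>0$. Model \eqref{MT} flocks unconditionally for every $\psi$ if and only if the resulting graph has no two disjoint cycles.
\end{enumerate}
\end{thm}

The first assertion rests on two ideas. The first is that a long edge stays long for a long time. We deduce that copies of the jump process can avoid each other only by occupying disjoint neighbourhoods of cycles. The second is to follow three copies instead of two. If two out of any three merge quickly, the velocities become almost collinear, and a conservation law of the one-dimensional model then controls the positions.

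We do not determine the critical exponent of every graph. For Model \eqref{CS} with $d\ge2$ and $\kappa_3\ge2$, we only place it in $[1/\kappa_3,1]$. The endpoint $\beta=1/\kappa_3$ is covered only when $\kappa_3=\kappa_2$.

\medskip
\textbf{Outline:} Section~\ref{sec:prelim} contains the definitions and recalls the probabilistic interpretation. The results are stated in Section~\ref{sec:main}, from the most special graphs to the most general. They are proved in the same order in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Notations}

Paths and cycles are directed, and disjoint means vertex-disjoint. A \emph{class} is a strongly connected component. A set of vertices is \emph{closed} if no edge leaves it.

\begin{ass}[Hierarchical leadership]\label{ass:HL}
Every edge $i\to j$ has $j<i$, and every $i>1$ has an outgoing edge.
\end{ass}

In this case, $h_i$ denotes the length of a longest path from $i$ to $1$, and $H=\max_ih_i$ is the \emph{height}.

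\begin{ass}[General leadership]\label{ass:GL}
The graph $\G$ has exactly one closed class.
\end{ass}

In this case, the \emph{coalescence diameter} $D$ is the least $k$ such that any two vertices reach a common vertex by paths of length at most $k$.

Put $Z=\emptyset$ for Model \eqref{CS} and $Z=\{i:a_i=0\}$ for Model \eqref{MT}. An edge $i\to j$ is \emph{reciprocal} if $j\to i$ is also an edge and $i,j\notin Z$.

\begin{defn}\label{def:kappa}
Let Assumption~\ref{ass:GL} hold.
\begin{itemize}
\item A \emph{cell} is either the closed class, or the vertex set of a cycle which uses at least one non-reciprocal edge.
\item A set $W$ is \emph{retentive} if from each of its vertices some path inside $W$ reaches a cell contained in $W$.
\item A \emph{well of depth} $k\ge1$ is the last term of a chain $\emptyset\ne W_0\subset W_1\subset\dots\subset W_k$ in which, for each $j\ge1$, the set $W_j$ is retentive and contains all out-neighbours of $W_{j-1}$. The inclusions need not be strict.
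\item For $n\in\{2,3\}$, $\kappa_n$ is the least $k\ge1$ such that the closed class does not contain $n$ disjoint wells of depth $k$, and no other class contains $n-1$ of them.
\end{itemize}
\end{defn}

A well of depth $k$ contains a well of each smaller depth. It also contains everything that can be reached in $k$ steps from $W_0$, so any two wells of depth $D$ meet. As the closed class is a well of every depth, we get
\[
1\le\kappa_3\le\kappa_2\le D\le N-1.
\]

\subsection{The probabilistic interpretation}

We use the following facts from \cite[Section 2.2]{Cotil}. Solutions of \eqref{eq:model} are global. For $s\le t$ we have $v_i(t)=\sum_jP^*_{s,t}(i,j)v_j(s)$, where the stochastic matrix $P^*_{s,t}$ is the propagator of the linear equation for $v$. Its $i$-th row is the law at time $t-s$ of a jump process started at $i$, with rates $\alpha Q_{t-u}$ at time $u$. We call such a process a \emph{walker}. In particular, the convex hull of the velocities shrinks and $V$ is nonincreasing.

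The \emph{overlap} of two probability vectors $p,p'$ is $\sum_l\min(p_l,p_l')$. It cannot decrease when both are multiplied by the same stochastic matrix. The Dobrushin coefficient $\mu(P)$ is the least overlap of two rows of $P$. The quantity $1-\mu$ is submultiplicative, and
\begin{equation}\label{eq:dob}
V(t)\le(1-\mu(P^*_{s,t}))V(s).
\end{equation}

\begin{rem}\label{rem:bounded}
Suppose that the rates of a walker are bounded above. Suppose also that they are bounded away from zero on a set of edges along which every vertex reaches a fixed vertex $o$. Then the walker is at $o$ after one unit of time with probability bounded away from zero. Hence $1-\mu$ decays exponentially.
\end{rem}

\section{Main results}\label{sec:main}

\subsection{The Hierarchical leadership case}

Let $A_*=\min_{i>1}\sum_jA_{ij}$ and $\lambda=\max_{i>1}\big(a_i/\sum_jA_{ij}\big)$, and set
\begin{equation}\label{eq:phi}
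\varphi=\alpha A_*\psi\quad\text{for Model \eqref{CS}},\qquad
\varphi=\frac{\alpha\psi}{\lambda+\psi}\quad\text{for Model \eqref{MT}}.
\end{equation}

\begin{thm}\label{thm:HL}
\textup{(i)} Under Assumption~\ref{ass:HL}, a solution flocks if
\[
V(0)<\frac1H\int_{X(0)}^\infty\varphi(r)\,dr.
\]
\textup{(ii)} Let $d\ge2$, $H\ge3$ and $c>1/(H-1)$. There is an instance of Model \eqref{CS} satisfying Assumption~\ref{ass:HL}, of height $H$, with a non-flocking solution such that $V(0)<c\int_{X(0)}^\infty\varphi$.
\end{thm}

\begin{rem}
The condition of \cite[Theorem 1.2]{Cotil} for Model \eqref{CS} has the smaller quantity $\sup_{r\ge X(0)}(r-X(0))\varphi(r)$ in place of the integral. This supremum can be finite when the integral is infinite. For Model \eqref{MT}, that condition also replaces $\varphi$ by $\frac{\alpha}{1+\lambda}\frac{(1+\lambda')\psi}{\lambda'+\psi}\le\varphi$, where $\lambda'=\max_{i>1}a_i/A_*\ge\lambda$. Thus (i) contains both conditions.
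\end{rem}

\subsection{The case without two disjoint cycles}

Let $\G^\circ$ be $\G$ with a loop added at each $i$ such that $a_i>0$. Loops and pairs of opposite edges count as cycles.

\begin{thm}\label{thm:MT}
\textup{(i)} If $\G^\circ$ has no two disjoint cycles, then for every $\psi$ all solutions of Model \eqref{MT} flock, and
\[
V(t)\le\big(1-(eN)^{1-N}\big)^{\lfloor\alpha t/(N-1)\rfloor}V(0).
\]
\textup{(ii)} If $\G^\circ$ has two disjoint cycles, then for every integrable $\psi$ and every $d\ge1$, Model \eqref{MT} has a non-flocking solution. For Model \eqref{CS}, this conclusion holds on every graph.
\end{thm}

Under Assumption~\ref{ass:HL}, the hypothesis of (i) says that $a_i=0$ for all $i>1$. This is the case found in \cite{Cotil}, and (ii) shows that it is the only hierarchical one. New cases include the directed ring with $a=0$, and more generally all $\G^\circ$ whose cycles share a vertex.

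\subsection{The General leadership case}

\begin{thm}\label{thm:GL}
Let Assumption~\ref{ass:GL} hold.

\textup{(i)} For both models and every $\Lambda>0$, there is $c=c(\alpha,A,a,\Lambda)>0$ with the following property. If $X(0)<R\le\infty$, if $1/\psi$ is $L$-Lipschitz on $[0,R)$ with $LV(0)\le\Lambda$, and if
\[
V(0)<c\int_{X(0)}^R\psi(r)^{\kappa_2}\,dr,
\]
then the solution flocks. In particular, flocking is unconditional if $1/\psi$ is Lipschitz and $\int^\infty\psi^{\kappa_2}=\infty$.

\textup{(ii)} For Model \eqref{CS}, flocking is unconditional if $1/\psi$ is Lipschitz and $\liminf_{r\to\infty}r^\beta\psi(r)>0$ for some $\beta\in(0,1/\kappa_3)$.
\end{thm}

Compared with the condition of \cite{Cotil}, which involves $\psi^D$, we assume some regularity of $\psi$ and we do not compute the constant. The regularity costs nothing for the standard function.

\begin{cor}\label{cor:power}
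Let Assumption~\ref{ass:GL} hold and let $\psi$ be given by \eqref{eq:power}.
\begin{enumerate}
\item If $\beta\le1/\kappa_2$, both models flock unconditionally.
\item If $\beta>1/\kappa_2$, both flock when $V(0)\le c(1+X(0))^{1-\beta\kappa_2}$, where $c=c(\alpha,A,a,\beta)>0$.
\item Model \eqref{CS} flocks unconditionally if $\beta<1/\kappa_3$, and does not if $\beta>1$. For this model, $\kappa_3\le\max(1,\lfloor(N-3)/2\rfloor)$.
\item Consider only the cycles which use a non-reciprocal edge. If the closed class does not contain three disjoint ones, and no other class contains two, then the critical exponent of Model \eqref{CS} is $1$.
\end{enumerate}
\end{cor}

\begin{rem}
When $Z=\emptyset$, we have $\kappa_2=1$ in the three special cases of \cite{Cotil}. Indeed, in the irreducible reversible case and in the hierarchical case the closed class is the only cell, and in the scrambling case $D=1$. On the directed ring, $\kappa_2=1$ and $D=\lfloor N/2\rfloor$. There the range $\beta<1/\lfloor N/2\rfloor$ for Model \eqref{CS} becomes the exact range $\beta\le1$. By (3), the critical exponent of this model is $1$ on every graph with $N\le6$ that satisfies Assumption~\ref{ass:GL}.
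\end{rem}

\begin{exmp}\label{ex:sharp}
Let $k\ge2$. Take the vertices $0,\dots,k$ and $1',\dots,(k-1)'$, with unit weights on the edges
\[
j\to j-1\quad(1\le j\le k),\qquad j\to j'\to k\quad(1\le j<k).
\]
For Model \eqref{CS} we have $\kappa_3=1$, $\kappa_2=k$ and $D=k+1$. The critical exponent is thus $1$, whereas \cite{Cotil} gives the range $\beta<1/(k+1)$. For $\beta>1$ there are non-flocking solutions with $X(0)$ arbitrarily large and $V(0)\le CX(0)^{1-\beta k}$. So the exponent in Corollary~\ref{cor:power}(2) is optimal on this graph, and $\kappa_3$ cannot replace $\kappa_2$ in that statement. These claims are checked at the end of Section~\ref{sec:proof}.
\end{exmp}

\section{Proof of main results}\label{sec:proof}

\subsection{A sufficient condition for flocking}

Let $r(t)=X(0)+\int_0^tV$, so that $X(t)\le r(t)$. The next lemma is a variant of the argument of Ha and Liu \cite{HL}.

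\begin{lem}\label{lem:suff}
Let $\varphi$ be positive and continuous, let $F\ge0$ be integrable on $\mathbb R_+$, and put $\tau(t)=\int_0^t\varphi(r(s))\,ds$. Suppose that $V(t)\le V(0)F(\tau(t))$ whenever $r(t)<R$, and that $V(0)\int_0^\infty F<\int_{X(0)}^R\varphi$. Then the solution flocks.
\end{lem}

\begin{proof}
While $r(t)<R$, we have $\int_{X(0)}^{r(t)}\varphi=\int_0^tV\dot\tau\le V(0)\int_0^\infty F$. So $r$ stays below a finite number smaller than $R$. Thus $X$ is bounded, and the nonincreasing function $V$ is integrable.
\end{proof}

\subsection{The Hierarchical leadership case}

Put $F_h(\tau)=e^{-\tau}\sum_{n=0}^{h-1}\tau^n/n!$. Then $F_0=0$, $F_h'=F_{h-1}-F_h\le0$ and $\int_0^\infty F_h=h$.

\begin{proof}[Proof of Theorem~\ref{thm:HL}(i)]
We run the comparison with a gamma law from \cite{Cotil} in the time $\tau$ defined by \eqref{eq:phi}. The total rate $q_i=\alpha\sum_{j\ne i}Q_t(i,j)$ of a vertex $i>1$ is at least $\varphi(r(t))=\dot\tau$. The functions $u_i(t)=1-P^*_{0,t}(i,1)$ solve the same linear equation as the velocities, and $u_1=0$.

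We show that $u_i\le F_{h_i}(\tau)$ by induction on $h=h_i$. Out-neighbours of $i$ have height at most $h-1$, so
\[
\frac d{dt}\big(u_i-F_h(\tau)\big)\le q_i(F_{h-1}-u_i)+\dot\tau(F_h-F_{h-1})\le-q_i\big(u_i-F_h(\tau)\big).
\]
As $u_i(0)=F_h(0)$, the claim follows. By \eqref{eq:dob}, $V(t)\le V(0)F_H(\tau(t))$, and Lemma~\ref{lem:suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HL}(ii)]
Only the product $\alpha\psi$ matters, so we take $\alpha=1$ and allow any bounded $\psi$. The agents are $1,\dots,H$ and $z=H+1$. The nonzero weights are $A_{i,i-1}=1$ for $2\le i\le H$, $A_{z1}=1$ and $A_{zH}=\eta\in(0,1)$. The height is $H$ and $A_*=1$. Agent $H$ will drag $z$ away from the leader and then lose it.

Let $e_1,e_2$ be orthonormal. Consider first the linear system
\[
v_1=0,\qquad\dot v_i=v_{i-1}-v_i\quad(2\le i\le H),\qquad\dot v_z=-v_z+K(v_H-v_z),
\]
with $v_i(0)=e_1$ for $2\le i\le H$ and $v_z(0)=(e_1-e_2)/2$. Then $V(0)=1$, $v_i=F_{i-1}(t)e_1$ for $i\le H$, and $e_1\cdot v_z>0>e_2\cdot v_z$ at all times. As $K\to\infty$, $e_1\cdot v_z(t)$ tends boundedly to $F_{H-1}(t)$ for $t>0$. We can therefore fix $T$ and $K>1$ with $\int_0^Te_1\cdot v_z>1/c$.

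Take the initial positions
\[
x_z(0)=\ell^3e_1,\qquad x_i(0)=\frac{i-1}{H-1}(\ell^3e_1+\ell e_2)\quad(1\le i\le H).
\]
Put $y=x_H-x_z$, $\rho=|y(T)|$ and $R=|x_z(T)|$. As $\ell\to\infty$, we have $X(0)=\ell^3+o(1)$, and uniformly on $[0,T]$ we have $x_z/|x_z|\to e_1$ and $y/|y|\to e_2$. The edges $i\to i-1$ with $i\le H$ have length $\ell^3/(H-1)+O(1)$, uniformly in $t\ge0$. Fix $\ell$ so large that:
\begin{itemize}
\item $|y|$ and $|x_z|$ increase on $[0,T]$, $|x_z(0)|\ge\rho+1$, and $R-X(0)>1/c$;
\item the lengths of these chain edges always lie in $[\rho+1,R]$;
\item for some $\gamma>0$, we have $x_z(T)\cdot v_z(T)\ge2\gamma R$ and $y(T)\cdot(v_H(t)-v_z(T))\ge2\gamma\rho$ for all $t$.
\end{itemize}
None of these choices involves $\eta$. Now take $\psi$ positive, nonincreasing and Lipschitz, with
\[
\psi=K/\eta\ \text{ on }[0,\rho],\qquad\psi=1\ \text{ on }[\rho+\eta,R],\qquad\int_R^\infty\psi\le\eta.
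\]
The solution of Model \eqref{CS} agrees with the linear one on $[0,T]$, and at all times for the agents $i\le H$. After time $T$, as long as $|v_z(t)-v_z(T)|\le\gamma$, we have $|y(t)|\ge\rho+\gamma(t-T)$ and $|x_z(t)|\ge R+\gamma(t-T)$. Since $V\le1$, this gives
\[
|v_z(t)-v_z(T)|\le\frac1\gamma\Big(\eta\int_\rho^\infty\psi+\int_R^\infty\psi\Big)\le\frac{\eta(K+R+2)}\gamma.
\]
For small $\eta$ the right side is less than $\gamma$. The bounds then hold forever, and $|x_z-x_1|\to\infty$. Yet $c\int_{X(0)}^\infty\psi\ge c(R-X(0))>1=V(0)$.
\end{proof}

\subsection{The case without two disjoint cycles}

\begin{proof}[Proof of Theorem~\ref{thm:MT}]
Every vertex has an outgoing edge in $\G^\circ$.

(i) A walker $Y$ can be realised with a Poisson clock of rate $\alpha$. At each ring it moves from $i$ to $j\ne i$ with the current probability $Q(i,j)$. With the remaining probability, which is zero if $a_i=0$, it uses the loop at $i$. Let
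\[
S_n=\{l:\mathbb P(Y_{n/\alpha}=l)\ge(eN)^{-n}\}.
\]
During a time $1/\alpha$, the probabilities of no ring and of exactly one ring both equal $1/e$. The first fact gives $S_n\subset S_{n+1}$. If $S_n$ contains no cycle of $\G^\circ$, it has a vertex all of whose edges leave $S_n$, and the second fact gives $S_{n+1}\ne S_n$.

Since $|S_0|=1$ and the whole graph contains a cycle, $S_{N-1}$ contains a cycle. So the sets $S_{N-1}$ of any two walkers meet. Hence $\mu(P^*_{s,s+(N-1)/\alpha})\ge(eN)^{1-N}$ for all $s$, and \eqref{eq:dob} concludes.

(ii) Choose for each $i$ an out-neighbour $\sigma(i)$ in $\G^\circ$, following the two given cycles on their vertices. The edges $i\to\sigma(i)$ split the agents into groups $S_1,\dots,S_p$ with $p\ge2$. Each group is stable under $\sigma$ and has a vertex that all its members reach along these edges. For Model \eqref{CS}, take singletons as groups.

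Start the agents of $S_m$ at $mRe_1$ with velocity $me_1$. Let $t^*$ be the first time at which some group has spatial diameter $1$, or some velocity has changed by $1/4$. Before $t^*$, different groups are at distance at least $R+t/2$. The denominators in \eqref{MT} and the rates of the edges $i\to\sigma(i)\ne i$ are bounded away from zero, uniformly in $R$. Thus, for $i\in S_m$,
\[
\dot v_i=\alpha\sum_{j\in S_m\setminus\{i\}}Q_t(i,j)(v_j-v_i)+f_i,\qquad|f_i(t)|\le C\psi(R+t/2).
\]
The propagator $P_{s,t}$ of the homogeneous part is stochastic, and $1-\mu(P_{s,t})\le Ce^{-c(t-s)}$ by Remark~\ref{rem:bounded}. Duhamel's formula reads $v_i(t)=me_1+\int_0^t(P_{s,t}f(s))_i\,ds$. It bounds both $|v_i(t)-me_1|$ and the time integral of the velocity diameter of $S_m$ by $C\int_R^\infty\psi$, with $C$ independent of $R$. For large $R$ this forces $t^*=\infty$, and the groups separate.
\end{proof}

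\subsection{The General leadership case}

We begin with a mixing lemma. The weighted sums of ordered values in its proof are those of Hendrickx and Tsitsiklis \cite{HT}.

\begin{lem}\label{lem:mix}
Let $K\ge1$ and $\gamma>0$. Consider a jump process on $b\le N$ states with continuous rates on $[0,1]$, such that $q_{ij}\le Kq_{ji}$ for all $i\ne j$. Suppose that $q_{ij},q_{ji}\ge\gamma$ on the edges of a fixed connected graph on these states. Then every transition probability from time $0$ to time $1$ is at least some $c_1(N,K,\gamma)\in(0,1]$.
\end{lem}

\begin{proof}
Fix a state $u$ and let $f_i(s)=\mathbb P(Y_1=u\mid Y_{1-s}=i)$, so that $\dot f_i=\sum_{j\neq i}q_{ij}(1-s)(f_j-f_i)$. Let $f_{(1)}\le\dots\le f_{(b)}$ be the ordered values. Put $\omega=1/(2K)$ and $S_p=\sum_{i\le p}\omega^if_{(i)}$.

Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. So at almost every time we may label the states in increasing order and differentiate term by term. A pair $i<j\le p$ contributes $(\omega^iq_{ij}-\omega^jq_{ji})(f_j-f_i)\ge0$ to $\dot S_p$. A pair $i\le p<j$ contributes $\omega^iq_{ij}(f_j-f_i)\ge0$, and if $p<b$ one such pair has $q_{ij}\ge\gamma$. Hence $S_b\ge S_b(0)=\omega^b$ and
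\[
\dot S_p\ge\gamma\omega^p(f_{(p+1)}-f_{(p)})\ge\gamma(\omega^pS_{p+1}-S_p)\qquad(p<b).
\]
Downward induction gives $S_p(s)\ge c(N,K,\gamma)s^{b-p}$ on $[0,1]$. Finally, $f_{(1)}(1)\ge S_1(1)$.
\end{proof}

The main estimate concerns a digraph $\Gamma$ with at most $N$ vertices, a unique closed class and a distinguished set $Z$. Reciprocal edges and wells are defined as in Section~\ref{sec:prelim}. Let $K\ge1$ and $0<\eps\le1$. The edges of $\Gamma$ carry continuous rates on $[0,T]$ such that, for all $s,t\in[0,T]$:
\begin{itemize}
\item[(H1)] $\eps/K\le q_{ij}(t)\le K$ on every edge;
\item[(H2)] $q_{ij}(t)\le Kq_{ji}(t)$ on every reciprocal edge;
\item[(H3)] $1/q_{ij}(s)\le K\big(1/q_{ij}(t)+|t-s|\big)$ on every edge with $i\notin Z$, and $\max_jq_{ij}(t)\ge1/K$ for $i\in Z$.
\end{itemize}

\begin{prop}\label{prop:key}
Let $n\in\{2,3\}$, $1\le k\le N$ and $\eps^{-1}\le T\le\eps^{-k}$. Suppose that \textup{(H1)--(H3)} hold and that $\Gamma$ has no $n$ disjoint wells of depth $k$. Then among any $n$ walkers started at vertices of $\Gamma$, there are two whose laws at time $T$ have overlap at least $c\,\eps^kT$, where $c=c(N,K)>0$.
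\end{prop}

\begin{proof}
Define, in this order,
\begin{gather*}
r_0=N(N^2+1),\qquad M=3N^3(r_0+1),\qquad\delta=\frac1{16M},\\
c_1=c_1\Big(N,K,\frac{\delta}{10K^3}\Big),\qquad\theta=\frac{e^{-N}c_1\delta}{16K^3},\qquad c=\frac{\theta^{r_0+1}}{192N}.
\end{gather*}
Suppose that all overlaps at time $T$ are smaller than $c\eps^kT$. In particular, the starting points are distinct. We shall construct $n$ disjoint wells of depth $k$.

\smallskip
\emph{Step 1: disjoint supports.} Let $p^\nu(s)$ be the law of walker $\nu$ at time $s$, and put
\[
m^\nu=\Big(p^\nu-\sum_{\nu'\ne\nu}p^{\nu'}\Big)_+.
\]
At each time these $n$ vectors have disjoint supports. They are Lipschitz in time, and almost everywhere
\begin{equation}\label{eq:m}
\dot m^\nu_l=\sum_{i\ne l}m^\nu_iq_{il}-m^\nu_l\sum_{j\ne l}q_{lj}-g^\nu_l\qquad\text{with }g^\nu_l\ge0.
\end{equation}
Indeed, where $m_l^\nu>0$ this follows from the forward equation, and where $m_l^\nu=0$ the derivative vanishes almost everywhere.

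Let $g=\sum_{\nu,l}g^\nu_l$. The mass lost by $m^\nu$ on $[0,T]$ is at most the sum of the overlaps of $p^\nu(T)$ with the other laws. Hence $\int_0^Tg\le6c\eps^kT\le1/2$. In particular, each $m^\nu$ always has mass at least $1/2$.

\smallskip
\emph{Step 2: a good time.} Call \emph{arcs} the edges of $\Gamma$ together with one auxiliary loop at each vertex. The \emph{flux} of $m^\nu$ is $m_i^\nu q_{ij}$ on the edge $i\to j$, and $\eps m_i^\nu$ on the loop at $i$. We use the thresholds
\[
\Theta=\{\theta^r\eps^j/(2N):\ r,j\in\mathbb Z,\ 0\le r\le r_0,\ 1\le j\le k\}.
\]
For each $\nu$, each arc and each $\zeta\in\Theta$, let $E$ be the set of times at which the flux is at least $\zeta$. There are at most $M$ such sets.

We recall the one-dimensional maximal inequality. If $\rho_1,\rho_2$ are finite measures on $(0,T)$, the union of the open intervals $I$ with $\rho_1(I)<\rho_2(I)$ has $\rho_1$-measure at most $2\rho_2((0,T))$. This holds because each compact subset of the union is covered by finitely many of these intervals, no point lying in more than two.

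Apply it to $(\mathbf 1_E\,ds,\delta\,ds)$ for each $E$, and to $(96c\eps^k\,ds,g\,ds)$. The exceptional times have total measure at most $2M\delta T+T/8=T/4$. Using the intervals $(t-h,t+h')$ with $h'\downarrow0$, we find $t\in(T/2,T)$ such that, for all $0<h\le t$,
\begin{equation}\label{eq:good}
\int_{t-h}^tg\le96c\eps^kh,\qquad|E\cap[t-h,t]|\ge\delta h\quad\text{for each }E\ni t.
\end{equation}

Fix this $t$ and one vector $m=m^\nu$. By Step 1, it suffices to find a well of depth $k$ in the support of $m(t)$. An arc is \emph{$\zeta$-active} if its flux at time $t$ is at least $\zeta$. It \emph{enters} a set $B$ if its head is in $B$ and it either is a loop or has its tail outside $B$.

\smallskip
\emph{Step 3: an active arc fills a cluster.} Let $\eta\ge\eps/K$, and let $B$ be a set of vertices such that:
\begin{itemize}
\item all edges inside $B$ are reciprocal, and those with both rates at least $\eta/(2K)$ at time $t$ connect $B$;
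\item all edges leaving $B$ have rate at most $\eta$ at time $t$;
\item either $B\cap Z=\emptyset$ or $\eta=K$.
\end{itemize}
We claim that if $\zeta\in\Theta$ and a $\zeta$-active arc enters $B$, then
\begin{equation}\label{eq:fill}
m_u(t)\ge2K^2\theta\zeta/\eta\qquad\text{for all }u\in B.
\end{equation}

Put $h=1/(2K\eta)\le1/(2\eps)\le T/2$. By (H3), or by (H1) if $\eta=K$, the edges leaving $B$ have rates at most $1/h$ throughout $[t-h,t]$. By (H3), the connecting edges have rates at least $1/(5K^3h)$ on this interval.

Add and subtract $\eps m_l$ in \eqref{eq:m}. On $B$ we obtain the forward equation of the process which uses only the edges inside $B$ and is killed at rate $\eps+\sum_{j\notin B}q_{lj}\le N/h$. Its source terms are the fluxes of the arcs entering $B$, and $-g_l^\nu$. If $\delta h/2\le t-s\le h$, all transition probabilities of the killed process from $s$ to $t$ are at least $e^{-N}c_1$, by Lemma~\ref{lem:mix} after rescaling time. By \eqref{eq:good}, our arc has flux at least $\zeta$ on a set of such $s$ of measure at least $\delta h/2$. Since $96c\eps^k\le\theta\zeta$, Duhamel's formula gives
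\[
m_u(t)\ge e^{-N}c_1\zeta\,\frac{\delta h}2-96c\eps^kh\ge(8K^3-1)\theta\zeta h\ge4K^3\theta\zeta h.
\]
This is \eqref{eq:fill}. The choice $B=\{l\}$, $\eta=K$ is always allowed, so
\begin{equation}\label{eq:vertex}
m_l(t)\ge2K\theta\zeta\qquad\text{if $\zeta\in\Theta$ and $l$ is the head of a $\zeta$-active arc.}
\end{equation}

\smallskip
\emph{Step 4: flux passes through reciprocal sets.} Let $S$ be a non-closed set which induces a strongly connected subgraph with only reciprocal edges. Suppose that $\zeta,\theta\zeta,\dots,\theta^N\zeta\in\Theta$ and that a $\zeta$-active arc enters $S$, with head $l$. We claim that a $\theta^N\zeta$-active edge leaves $S$.

If $S$ meets $Z$, then $S=\{l\}$, and the claim follows from \eqref{eq:vertex} and (H3).

Otherwise, form a connected undirected multigraph on $S\cup\{*\}$. It has one link for each pair of opposite edges in $S$, and one link to $*$ for each edge leaving $S$. By (H2), we can give the links distinct weights $w$ such that $q_{ij}(t)\le w\le2Kq_{ij}(t)$ for each edge that the link represents. Take a spanning tree of maximal weight. For any $\eta$, two vertices are joined by links heavier than $\eta$ exactly when their tree path consists of such links.

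Let $e$ be the lightest link on the tree path from $l$ to $*$, oriented along this path, and let $\eta$ be its weight. Let $B$ be the set of vertices joined to $l$ by links heavier than $\eta$. It contains the tail of $e$, but neither its head nor $*$. Step 3 applies to $B$. The rate of $e$ at time $t$ is at least $\eta/(2K)$, so $e$ is $\theta\zeta$-active by \eqref{eq:fill}.

If $e$ does not leave $S$, repeat the argument from its head. The next lightest link is heavier than $e$. So the next set $B$ does not contain the tail of $e$, and $e$ enters it. After at most $N$ rounds we leave $S$.

\smallskip
\emph{Step 5: the well.} Choose $i$ with $m_i(t)\ge1/(2N)$. Its loop is $\zeta$-active for every $\zeta\in\Theta$. Let $W(\zeta)$ consist of $i$ and of the vertices reachable from $i$ along $\zeta$-active edges. For $\zeta\in\Theta$, \eqref{eq:vertex} and (H1) show that $W(\zeta)$ lies in the support of $m(t)$, and that its out-neighbours lie in $W(\theta\eps\zeta)$.

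Suppose that $\zeta,\dots,\theta^N\zeta\in\Theta$ and $W(\zeta)=W(\theta^N\zeta)$. Then $W(\zeta)$ is retentive. To see this, let $S$ be a closed class of the subgraph induced on $W(\zeta)$. It is enough to show that $S$ contains a cell. If $S$ contains a non-reciprocal edge, that edge lies on a cycle in $S$. If $S$ is closed in $\Gamma$, it is itself a cell. In the remaining case, note that a $\zeta$-active arc enters $S$; when $i\in S$ we use the loop at $i$. Step 4 then gives a $\theta^N\zeta$-active edge leaving $S$. Its head lies in $W(\theta^N\zeta)=W(\zeta)$, which contradicts the choice of $S$.

Start with $W_0=\{i\}$ and $\zeta_0=1/(2N)$. As $\theta\le1/K$, the out-neighbours of $i$ lie in $W(\theta\eps\zeta_0)$. Given $\zeta_{j-1}$, consider the $N+1$ nonempty nested sets $W(\theta^{1+Nr}\eps\zeta_{j-1})$, $0\le r\le N$. Two consecutive ones coincide. Let $\zeta_j$ be the larger of their two thresholds, and put $W_j=W(\zeta_j)$. Each step adds at most $N^2+1$ to the exponent of $\theta$, so for $1\le j\le k$ all thresholds used belong to $\Theta$. Thus $W_k$ is a well of depth $k$ in the support of $m(t)$.
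\end{proof}

We apply the proposition one class at a time. For the closed class $\Cl$, let $\Gamma_\Cl$ be the induced graph. For any other class $\Cl$, let $\Gamma_\Cl$ be the induced graph with an added absorbing vertex $\partial\notin Z$, to which all edges leaving $\Cl$ are redirected, with $q_{i\partial}=\sum_{j\notin\Cl}q_{ij}$. Conditions (H1)--(H3) pass to $\Gamma_\Cl$ with $NK$ in place of $K$; for (H3), use the largest term of the sum at time $t$. They are also invariant under time reversal. A well of $\Gamma_\Cl$ which avoids $\partial$ is a well of $\G$ contained in $\Cl$. Hence $\Gamma_\Cl$ has no $n$ disjoint wells of depth $\kappa_n$.

\begin{proof}[Proof of Theorem~\ref{thm:GL}(i)]
Let $k=\kappa_2$ and $X^*(t)=\max_{s\le t}X(s)$. We show that, while $X^*(t)<R$,
\begin{equation}\label{eq:decay}
V(t)\le CV(0)\exp\Big(-c\int_0^t\psi(X^*(s))^k\,ds\Big),
\end{equation}
with constants depending only on $\alpha,A,a,\Lambda$. Since $X^*\le r$, Lemma~\ref{lem:suff} with $\varphi=\psi^k$ then gives the result.

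Define windows $[t_p,t_{p+1}]$ by $t_0=0$, $\eps_p=\psi(X^*(t_p))$ and $t_{p+1}=t_p+1/\eps_p$. While $X^*<R$, the functions $1/\psi(X^*)$ and $1/\psi(|x_i-x_j|)$ are $\Lambda$-Lipschitz in time. In particular, $\psi(X^*)\ge\eps_p/(1+\Lambda)$ on window $p$. On each edge, the ratio $Q_t(i,j)/\psi(|x_i-x_j|)$ is bounded away from zero, and it is bounded above if $i\notin Z$. If $i\in Z$, then $\sum_{j\ne i}Q_t(i,j)=1$. So (H1)--(H3) hold on each complete window, with $\eps=\eps_p$ and $K=K(\alpha,A,a,\Lambda)$.

Apply Proposition~\ref{prop:key} to each $\Gamma_\Cl$, with $n=2$ and $T=1/\eps_p$. For a non-closed class, start one of the two walkers at $\partial$. We find that during window $p$ a walker leaves any non-closed class with probability at least $c\eps_p^{k-1}$. The transition matrix on the closed class has Dobrushin coefficient at least $c\eps_p^{k-1}$.

Group consecutive windows into blocks, closing a block as soon as the sum of its $\eps_p^{k-1}$ reaches $1$. This sum is then less than $2$. Over a block, both of the above quantities are at least $c'=1-e^{-c}$. A walker never returns to a class it has left, so after $N-1$ blocks it is in the closed class with probability at least $(c')^{N-1}$. Thus $\mu(P^*)\ge(c')^N$ over any $N$ consecutive blocks. Since $\int_{t_p}^{t_{p+1}}\psi(X^*)^k\le\eps_p^{k-1}$, at least $\frac12\int_0^t\psi(X^*)^k-1$ blocks are complete at time $t$. With \eqref{eq:dob}, this proves \eqref{eq:decay}.
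\end{proof}

Let $\Psi(\xi)=\int_0^\xi\psi(|u|)\,du$. It is odd, increasing, and subadditive on $\mathbb R_+$. For Model \eqref{CS} on the line, the quantities
\begin{equation}\label{eq:cons}
v_i-\alpha\sum_jA_{ij}\Psi(x_j-x_i)
\end{equation}
are conserved. This is the known first-order reduction of the one-dimensional model, see for instance \cite{HKPZ}. We use an approximate version of it.

\begin{proof}[Proof of Theorem~\ref{thm:GL}(ii)]
Constants may now depend on the solution, but not on time. We argue by induction on the number of classes. Let $\Cl$ be a class which receives no edge from another class, and let $U$ be its complement. If $U$ is not empty, it is closed, so its agents form an autonomous system. This system satisfies Assumption~\ref{ass:GL}, has fewer classes, and has no larger $\kappa_3$. It flocks by induction, or trivially if it is a single agent. Hence the rates of the edges inside $U$ are bounded away from zero.

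\smallskip
\emph{Step 1: the velocities become collinear.} Let
\[
\mathcal A(t)=\max_{i,j,l}|(v_j-v_i)\wedge(v_l-v_i)|.
\]
The wedge product here is affine in each of the three points, so $\mathcal A(t)$ is also its maximal norm over the convex hull of the velocities.

For large $t$, put $\eps=t^{-\beta}$ and $T=t^{\beta\kappa_3}$. As $X\le X(0)+V(0)t$ on $[0,t]$, conditions (H1)--(H3) hold there with $K$ independent of $t$. Consider three walkers on a subinterval of length $T+1$. By Proposition~\ref{prop:key} with $n=3$, after time $T$ two of them give probability at least $c/N$ to the same vertex of $\Gamma_\Cl$. If this vertex is $\partial$, apply Remark~\ref{rem:bounded} in $U$ during the last unit of time. In either case, among any three rows of $P^*$ on this subinterval, two have overlap at least a constant $c_2\in(0,1)$.

The three corresponding velocities at the end of the subinterval can be written as
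\[
u_1=c_2w+(1-c_2)w_1,\qquad u_2=c_2w+(1-c_2)w_2,\qquad u_3,
\]
where $w,w_1,w_2,u_3$ lie in the convex hull of the velocities at its beginning. Then
\[
(u_2-u_1)\wedge(u_3-u_1)=(1-c_2)\,(w_2-w_1)\wedge\big[(u_3-w_1)-c_2(w-w_1)\big].
\]
So $\mathcal A$ is multiplied by at most $1-c_2^2$, and $\mathcal A(t)\le(1-c_2^2)^{\lfloor t/(T+1)\rfloor}\mathcal A(0)$. Since $\beta\kappa_3<1$, we have $\mathcal A(t)\le t^{-8}$ for all large $t$.

\smallskip
\emph{Step 2: approximate conservation.} Fix a large $s$. We may assume that $V(s)>0$. Take the line through two velocities at distance $V(s)$, and let $e$ be its unit direction. Every velocity at time $s$ is within $\min(V(s),\mathcal A(s)/V(s))\le s^{-4}$ of this line. By convexity, this remains true at all later times.

Put $\xi_i=e\cdot x_i$, and let $b_{ij}\le X(s)$ be the length of the component of $x_j(s)-x_i(s)$ orthogonal to $e$. On $[s,s^2]$ that component moves by at most $2s^{-2}$. Define
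\[
\Psi_b(\xi)=\int_0^\xi\psi\big(\sqrt{b^2+u^2}\big)\,du.
\]
The function $\psi$ is Lipschitz, because $1/\psi$ is Lipschitz and $\psi\le1$. Therefore, on $[s,s^2]$,
\[
\frac d{dt}\Big(e\cdot v_i-\alpha\sum_jA_{ij}\Psi_{b_{ij}}(\xi_j-\xi_i)\Big)=O(s^{-2}).
\]
Moreover, $|\Psi(\xi)-\Psi_b(\xi)|\le\int_0^{|\xi|}(\psi(u)-\psi(u+b))\,du\le\Psi(b)$. As the velocities are bounded, integration gives, for all $i$ and all $t\in[s,s^2]$,
\begin{equation}\label{eq:approx}
\Big|\sum_jA_{ij}\Psi(\xi_j(t)-\xi_i(t))\Big|\le B_s:=C\big(1+\Psi(X(s))\big).
\end{equation}

\smallskip
\emph{Step 3: the positions grow slowly.} Fix $t\in[s,s^2]$ and list the agents by decreasing $\xi_i(t)$. Let $S_p$ be the set of the first $p$ agents, and let $\ell_p$ be the diameter of their coordinates $\xi_i$. If $S_p$ is not closed, take an edge $i\to j$ leaving it. The positive terms of the sum in \eqref{eq:approx} for this $i$ come from $S_p$. Hence
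\[
A_{ij}\Psi(\ell_{p+1}-\ell_p)\le A_{ij}\Psi(\xi_i-\xi_j)\le B_s+\Psi(\ell_p)\sum_lA_{il}.
\]
By subadditivity, $\Psi(\ell_{p+1})\le C(B_s+\Psi(\ell_p))$. Since $\ell_1=0$, the first closed set $S_p$ satisfies $\Psi(\ell_p)\le CB_s$. This set contains the closed class. So for a fixed vertex $o$ of that class, $\Psi(\max_i\xi_i-\xi_o)\le CB_s$. By symmetry, $\Psi(\xi_o-\min_i\xi_i)\le CB_s$. As $X(t)\le\max_i\xi_i-\min_i\xi_i+X(s)+1$, we conclude that
\[
1+\Psi(X(t))\le C\big(1+\Psi(X(s))\big)\qquad\text{for all large $s$ and all }t\in[s,s^2].
\]

Iterating along $s,s^2,s^4,\dots$ bounds $\Psi(X(t))$ by a power of $\log t$. For large $r$ we have $\Psi(r)\ge r\psi(r)\ge cr^{1-\beta}$, with $\beta<1$. So $X^*(t)$ is also bounded by a power of $\log t$ for large $t$. Now \eqref{eq:decay} gives $V(t)\le Ce^{-c\sqrt t}$, and the solution flocks.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
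For $\beta\le1$, the function $1/\psi$ is $1$-Lipschitz. So (1) follows from Theorem~\ref{thm:GL}(i), and the first sentence of (3) from Theorems~\ref{thm:GL}(ii) and~\ref{thm:MT}(ii).

For (2), take $R=2X(0)+1$ and $L=\beta(1+R)^{\max(\beta-1,0)}$. If $c\le1$, the hypothesis gives $LV(0)\le\beta2^\beta$. Also $\int_{X(0)}^R\psi^{\kappa_2}\ge2^{-\beta\kappa_2}(1+X(0))^{1-\beta\kappa_2}$. So Theorem~\ref{thm:GL}(i) applies for small $c$.

Finally, let $Z=\emptyset$ and suppose that $\kappa_3>k\ge1$. Then the closed class contains three disjoint wells of depth $k$, or another class contains two. None of these wells contains the closed class. So in each of them $W_1$ contains a cycle with a non-reciprocal edge. Taking $k=1$ shows that $\kappa_3=1$ under the hypothesis of (4), which proves (4). Such a cycle has at least three vertices, and $W_{j+1}\ne W_j$ because $W_j$ is not closed. Each well thus has at least $k+2$ vertices, and $2(k+2)\le N-1$. This gives the bound in (3).
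\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:sharp}]
The closed class is $\{0\}$, the other vertices form one class, and the largest distance to $0$ is $k+1$. So $D=k+1$. Every cycle uses the edge $k\to k-1$, so $\kappa_3=1$. For the same reason, a well avoiding $0$ has $k-j\in W_j$ for $j\ge1$, and its depth is less than $k$. The sets $W_0=\{k\}$ and $W_j=\{k\}\cup\{i,i':k-j\le i<k\}$ give such a well of depth $k-1$. Hence $\kappa_2=k$.

Let $\beta>1$. Rescale time so that $\alpha=1$, and work on a line. Start the agents $j$ and $j'$ at $jR$, so that $X(0)=kR$. Give agent $0$ velocity $0$, and all others velocity $v>0$. Take $R$ so large that $I=\int_R^\infty\psi\le\Psi(1)$.

Suppose that the solution flocks. Then the velocities tend to $0$, and along some sequence of times the displacements $x_i(t)-x_i(0)$ converge to limits $\xi_i$. Put $J_j=\Psi(R+\xi_j-\xi_{j-1})-\Psi(R)<I$. The conservation of \eqref{eq:cons} gives
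\[
J_k=v,\qquad\xi_{j'}>\xi_k,\qquad J_j=v+\Psi(\xi_{j'}-\xi_j)\qquad(1\le j<k).
\]
If $J_{j+1},\dots,J_k>0$, then $\xi_{j'}-\xi_j\ge\xi_{j+1}-\xi_j\ge J_{j+1}/\psi(R)$. Thus $\Psi(1)>J_j\ge\Psi(J_{j+1}/\psi(R))$, which gives $J_j\ge\psi(1)J_{j+1}/\psi(R)>0$. By downward induction,
\[
v<\big(\psi(R)/\psi(1)\big)^{k-1}I.
\]
The right side is $O(R^{1-\beta k})$. Taking $v$ equal to it gives a solution which does not flock.
\end{proof}

\end{document}
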